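\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\moduli}{\overline{\mathcal{M}}_{0,1}}

\begin{document}

\title[Semi-free circle actions and one-point invariants]
{Quantum cohomology of semi-free circle actions from one-point invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonzalez showed that a closed symplectic $2n$-manifold carrying a semi-free
circle action with finite, non-empty fixed set has the small quantum
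cohomology of $(\PP^1)^n$. We give a short proof that makes no use of the
Seidel representation. We count the invariant spheres of Chern number two
through the minimum of the Hamiltonian; there are $n$ of them. The whole
quantum product then follows from the divisor axiom and associativity.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $(M,\om)$ is a closed connected symplectic manifold of dimension
$2n$, and $\{\la_t\}$, $t\in S^1=\RR/2\pi\ZZ$, is a symplectic circle action
on it whose fixed set is finite and non-empty. We assume that the action is
\emph{semi-free}: every point that is not fixed has trivial stabilizer. The
model is the diagonal rotation of $(\PP^1)^n$.

The classical invariants of $M$ agree with those of the model. Tolman and
Weitsman \cite{TW} showed that the action is Hamiltonian and computed the
equivariant cohomology, refining Hattori's isomorphism \cite{Ha}
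\[
H^*(M;\ZZ)\cong \ZZ[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2),\qquad \deg x_i=2 .
\]
Gonzalez \cite{G} proved the quantum version. To state it, let
$A_1,\dots,A_n$ be the basis of $H_2(M;\ZZ)$ dual to the generators $x_i$,
with signs as in \S\ref{ss:eq}. Let $q_i=e^{A_i}$ be the corresponding
elements of the Novikov ring, and put $\La=\QQ[q_1,\dots,q_n]$.

\begin{thm}[\cite{G}]\label{main}
For $M$ as above, the small quantum product is defined over $\La$, and there
is an isomorphism of graded $\La$-algebras
\[
QH^*(M;\La)\cong QH^*((\PP^1)^n;\La).
\]
\end{thm}

The proof also gives the full multiplication table.

\begin{cor}[\cite{G}]\label{cor}
We have $\deg q_i=4$ and
\[
QH^*(M;\La)\cong
\QQ[x_1,\dots,x_n,q_1,\dots,q_n]/(x_1^2-q_1,\dots,x_n^2-q_n).
\]
A quantum product of distinct generators $x_i$ equals their cup product.
\end{cor}

The proof in \cite{G} goes through the Seidel automorphism, which counts
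sections of an $M$-bundle over $\PP^1$. It identifies an equivariant basis
with Morse cycles, takes the leading term of the automorphism on this basis
from McDuff and Tolman \cite{McT}, and excludes all other terms by studying
invariant chains of spheres in the bundle. The product is then recovered from
the automorphism. Hwang and Suh \cite{HS} also use the Seidel automorphism to
detect Gromov--Witten invariants of semi-free actions.

The purpose of this paper is to show that none of these steps is needed. Our
proof stays inside $M$ and rests on two observations. First, the invariants
with \emph{one} marked point can be read off directly. They reduce to a count
of invariant spheres of Chern number two through the minimum. There is one
such sphere for each fixed point of index two, and it can be given a product
neighborhood, so it counts $+1$. This yields $x_i*x_i=q_i$. Second, these $n$
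relations and the divisor axiom force every other product. In particular we
need not know beforehand which curve classes contribute: the fact that
polynomial coefficients suffice comes out at the end.

Apart from standard Morse theory and Gromov--Witten theory, we quote two
results, both of which are also used in \cite{G}. One is the theorem of
Tolman and Weitsman on classical cohomology (Theorem~\ref{t:TW}). The other is
the localization principle of \cite{McT}, valid for every Hamiltonian circle
action (Proposition~\ref{p:loc}). The idea of combining this principle with an
invariant Morse--Smale flow to exclude spheres of non-positive Chern number is
taken from \cite{McT,G}. Lemmas \ref{l:inv} and \ref{l:MS} are variants of
lemmas found there, and we include their proofs. Counting invariant curves of
minimal class through a fixed point is a familiar use of localization; see
\cite{Ho} for actions of GKM type. The algebraic step is in the spirit of the
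reconstruction theorem of Kontsevich and Manin \cite{KM}.

We describe the invariant spheres in \S\ref{s:morse} and compute the one-point
invariants in \S\ref{s:qh}. Theorem~\ref{main} is deduced in \S\ref{s:proof}.

\section{Morse Theory and Gradient Spheres}\label{s:morse}

\subsection{Morse Theory}\label{ss:morse}

Let $X$ be the vector field generating the action. By \cite[Theorem~1]{TW}
there is a function $H$ with $\iota_X\om=-dH$. It is a Morse function whose
critical points are the fixed points. The weights at a fixed point $p$ are
$\pm1$, and the index $\al(p)$ is twice the number of negative ones. Hence the
weights at $p$ have sum $n-\al(p)$. The minimum $p_0$ is the only point of
index zero.

Let $\JJ$ be the set of invariant $\om$-compatible almost complex structures.
For $J\in\JJ$ the gradient of $H$ in the metric $g_J=\om(\cdot,J\cdot)$ is
$\nabla H=-JX$. We write $W^u(p)$ and $W^s(p)$ for the unstable and stable
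manifolds of $-\nabla H$, so that $\dim W^u(p)=\al(p)$. We call $J$
\emph{Morse--Smale} if all of these manifolds meet transversally. In that case
the index increases strictly along every non-constant trajectory of $\nabla H$.

A \emph{gradient sphere} is a non-constant $J$-holomorphic map
$u:\PP^1\to M$ with $u(e^{it}z)=\la_t u(z)$. We say that it runs from the
fixed point $u(0)$ to the fixed point $u(\infty)$. If we write
$u(e^{s+it})=\la_t\gamma(s)$, the Cauchy--Riemann equation becomes
$\gamma'=\nabla H(\gamma)$. Conversely, by removal of singularities, each
non-constant trajectory $\gamma$ defines a gradient sphere. So, up to
parametrization, gradient spheres are the $S^1$-orbits of non-constant
trajectories.

The circle acts on moduli spaces of stable maps by composition. A stable map
is \emph{invariant} if it is fixed by this action.

\begin{lemma}\label{l:inv}
Let $J\in\JJ$. Every non-constant component of an invariant $J$-holomorphic
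stable map of genus zero is a cover of a gradient sphere.
\end{lemma}

\begin{proof}
The circle permutes the finitely many images of the components. Being
connected, it preserves each of them. Let $u$ be the simple sphere underlying
a non-constant component. Simple spheres with the same image differ by a
unique reparametrization, so $\la_t\circ u=u\circ\phi_t$ for a homomorphism
$t\mapsto\phi_t\in\mathrm{PSL}(2,\CC)$. This homomorphism is continuous, as
one sees near an injective point of $u$. It is injective because the action is
free outside a finite set. Therefore $\phi_t(z)=e^{it}z$ in a suitable
coordinate.
\end{proof}

The next lemma is Smale's transversality argument (see \cite[\S4]{Mi}),
carried out modulo the circle.

\begin{lemma}\label{l:MS}
Any $J\in\JJ$ can be made Morse--Smale, within $\JJ$, by a change supported
away from the fixed points. If $C$ is a gradient sphere of $J$ from $p_0$ to a
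point of index two, the change can also be supported away from $C$.
\end{lemma}

\begin{proof}
It is enough to change the vector field $Y=\nabla H$, on a compact set of
non-fixed points, keeping it invariant and keeping $dH(Y)>0$. Indeed, we then
have $\om(Y,X)>0$, so $Y$ and $X$ span a symplectic plane. Put $J'Y=X$ and
$J'X=-Y$ on this plane. On its $\om$-complement let $J'$ be the compatible
structure obtained from $g_J$ by polar decomposition. Then $J'\in\JJ$ has
gradient $Y$, and $J'=J$ wherever $Y$ was not changed.

Treat the fixed points $p\neq p_0$ in order of increasing $H$. Choose
$c<c'<H(p)$ so that $[c,H(p))$ contains no critical value. In the closed
manifold $N=H^{-1}(c)/S^1$, the set $W^u(p)$ defines a compact submanifold
$D$, and the sets $W^s(r)$ define finitely many submanifolds $E_r$. Choose an
isotopy $\psi_h$ of $N$, $h\in[c,c']$, supported close to $D$ and stationary
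near both ends, such that $\psi_{c'}$ is the identity and $\psi_c(D)$ is
transverse to every $E_r$. Using a connection, lift its generator to an
invariant vector field $V_h$ on $H^{-1}(c)$. The flow identifies
$H^{-1}[c,c']$ equivariantly with $H^{-1}(c)\times[c,c']$, and $Y/dH(Y)$ with
$\partial_h$. Replace $\partial_h$ by $\partial_h+V_h$. This replaces $D$ by
$\psi_c(D)$, so $W^u(p)$ is now transverse to all stable manifolds.

The change is supported close to the compact set $W^u(p)\cap H^{-1}[c,c']$. It
can therefore be kept away from the unstable manifolds already treated, and
from $C$ when $p$ is not the upper end of $C$. When $p$ is the upper end,
$W^u(p)\setminus\{p\}$ lies in the open set $W^s(p_0)$ and no change is
needed.
\end{proof}

\subsection{Equivariant Cohomology}\label{ss:eq}

Let $y\in H^2_{S^1}(pt;\ZZ)$ be the Euler class of the representation of
weight one. We need the following part of \cite[Theorem~2 and \S4]{TW}.

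\begin{thm}[\cite{Ha,TW}]\label{t:TW}
There are exactly $n$ fixed points $p_1,\dots,p_n$ of index two. There are
classes $a_1,\dots,a_n\in H^2_{S^1}(M;\ZZ)$ with $a_i|_{p_0}=0$ and
$a_i|_{p_j}=-\delta_{ij}\,y$, whose images $x_i\in H^2(M;\ZZ)$ give
$H^*(M;\ZZ)=\ZZ[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$.
\end{thm}

Thus the cup products $x_I=\prod_{i\in I}x_i$, for $I\subset\{1,\dots,n\}$,
form a basis of $H^*(M;\ZZ)$. For $B\in H_2(M;\ZZ)$ we put
$B_i=\langle x_i,B\rangle$, so that $B=\sum B_iA_i$.

If $u$ is a gradient sphere from $r$ to $p$ and $a\in H^2_{S^1}(M;\ZZ)$, the
fixed point formula on $\PP^1$ gives
\begin{equation}\label{eq:deg}
\langle a,[u]\rangle=\frac{a|_r-a|_p}{y}.
\qquad\text{In particular,}\quad c_1([u])=\al(p)-\al(r).
\end{equation}

\begin{lemma}\label{l:spheres}
Let $J\in\JJ$ be Morse--Smale. Every gradient sphere has Chern number at least
two. Exactly $n$ gradient spheres of Chern number two pass through $p_0$. They
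are the closures $C_i$ of the cells $W^u(p_i)$, and $[C_i]=A_i$.
\end{lemma}

\begin{proof}
Indices are even and increase strictly along trajectories, so the first claim
follows from \eqref{eq:deg}. By the same formula, a gradient sphere through
$p_0$ has Chern number two exactly when it ends at some $p_i$. The circle
rotates the two-dimensional cell $W^u(p_i)$, so exactly one gradient sphere
$C_i$ ends at $p_i$. It starts at a point of smaller index, which must be
$p_0$. Finally, \eqref{eq:deg} applied to $a_j$ gives
$\langle x_j,[C_i]\rangle=\delta_{ij}$.
\end{proof}

\subsection{Product Neighborhoods}\label{ss:product}

We treat the spheres $C_i$ one at a time, so $J$ is allowed to depend on $i$.

\begin{lemma}\label{l:product}
For each $i$ there is a Morse--Smale $J\in\JJ$ for which $C_i$ is embedded and
has a neighborhood biholomorphic to $C_i\times U$, where $U\subset\CC^{n-1}$
is a ball and $C_i=C_i\times\{0\}$.
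\end{lemma}

\begin{proof}
By Lemma~\ref{l:MS} there is a Morse--Smale structure that is standard in
equivariant Darboux charts at the fixed points. Its sphere $C=C_i$ is a
complex line in the charts at $p_0$ and $p_i$, so it is an embedded invariant
symplectic sphere.

At both poles all weights on the normal bundle of $C$ are $+1$. Over each
hemisphere this Hermitian bundle is therefore equivariantly trivial, with the
circle acting on the fibre $\CC^{n-1}$ by scalars. Since scalars are central,
the transition function on the equator is invariant under rotation, and so it
is constant. Hence the normal bundle is equivariantly isomorphic to
$C\times\CC^{n-1}$.

By the equivariant symplectic neighborhood theorem, a neighborhood of $C$ is a
product $C\times U$, with the product symplectic form and the diagonal action.
After shrinking $U$, the product complex structure extends to an element of
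$\JJ$, for which $C$ is again a gradient sphere. Make this element
Morse--Smale by Lemma~\ref{l:MS}, without changing it near $C$.
\end{proof}

\section{Quantum Cohomology and One-Point Invariants}\label{s:qh}

\subsection{Small Quantum Cohomology}\label{ss:qh}

From now on cohomology has rational coefficients. Let $\GW_{B,k}$ be the genus
zero Gromov--Witten invariant with $k$ marked points in the class $B$. As in
\cite{G}, we do not assume that $M$ is semipositive, so the invariants are
defined by a virtual cycle. For the properties recalled here see \cite{McS}
and, in this generality, \cite{Hi}.

The invariants do not depend on $J$. The Novikov ring $\La_\om$ consists of
the formal sums $\sum r_Be^B$, with $B\in H_2(M;\ZZ)$ and $r_B\in\QQ$, that
have finitely many terms below any given value of $\om(B)$. It is graded by
$\deg e^B=2c_1(B)$, and it contains $\La$. The quantum product on
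$H^*(M)\otimes\La_\om$ is given by
\[
a*b=a\smile b+\sum_{B\ne0}(a*b)_B\,e^B,\qquad
\int_M(a*b)_B\smile c=\GW_{B,3}(a,b,c).
\]
It is associative. It is also commutative, because all classes on $M$ have
even degree. For $B\neq0$ the \emph{divisor axiom} says that
\begin{equation}\label{eq:div}
\GW_{B,k+1}(x_i,b_1,\dots,b_k)=B_i\,\GW_{B,k}(b_1,\dots,b_k).
\end{equation}

\subsection{Localization}\label{ss:loc}

Let $\moduli(J,B)$ be the space of $J$-holomorphic stable maps of genus zero
in the class $B\neq0$ with one marked point, and let
$\ev:\moduli(J,B)\to M$ be the evaluation map. The virtual dimension of this
space is $2n+2c_1(B)-4$. We use the following principle of McDuff and Tolman,
which holds for any Hamiltonian circle action on a closed symplectic manifold.

\begin{prop}[{\cite[\S4]{McT}}]\label{p:loc}
Let $J\in\JJ$, and let $Z$ be an invariant pseudocycle Poincar\'e dual to
$c\in H^*(M)$. Then $\GW_{B,1}(c)$ is a sum of contributions from the
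connected components of $\ev^{-1}(\overline Z)\subset\moduli(J,B)$. A
component that contains no invariant stable map contributes zero.
\end{prop}

As usual, a regular embedded curve at which $\ev$ is transverse to $Z$ is a
component by itself, and it contributes its intersection sign. For the
corresponding virtual localization formula, see \cite{Hi}.

In our case $H^*(M)$ has a basis dual to invariant pseudocycles, namely the
cells $W^u(p)$ of a Morse--Smale $J\in\JJ$. Indeed, all these cells have even
dimension, and the boundary of each lies in cells of lower dimension.

\subsection{The One-Point Invariants}\label{ss:one}

\begin{prop}\label{p:one}
Let $B\ne0$ and $c\in H^*(M)$. Then
\[
\GW_{B,1}(c)=
\begin{cases}
\int_M c & \text{if } B\in\{A_1,\dots,A_n\},\\
0 & \text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
The invariant vanishes unless $\deg c=2n+2c_1(B)-4$. Since $\deg c\le 2n$ and
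$c_1(A_i)=2$, we may assume that $c_1(B)\le2$. Let $J\in\JJ$ be Morse--Smale.
By Lemmas \ref{l:inv} and \ref{l:spheres}, every non-constant component of an
invariant stable map has Chern number at least two. If $c_1(B)<2$, there is
thus no invariant stable map in the class $B$, and $\GW_{B,1}=0$ by
Proposition~\ref{p:loc}.

Let $c_1(B)=2$. Then only the top degree matters, so we may take $c$ dual to
$Z=\{p_0\}$. An invariant element of $\ev^{-1}(p_0)$ has exactly one
non-constant component, and this component is simple. There are no constant
components, since one marked point is too few to make them stable. By
Lemma~\ref{l:spheres} the element is one of the spheres $C_i$, marked at
$p_0$. Hence $\GW_{B,1}(c)=0$ unless $B$ is some $A_i$, and for $B=A_i$ only
the component of $\ev^{-1}(p_0)$ containing $C_i$ can contribute.

To evaluate this contribution, take $J$ as in Lemma~\ref{l:product}. Near
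$C_i$ it is integrable, and
$TM|_{C_i}=\mathcal O(2)\oplus\mathcal O^{\,n-1}$. This bundle has $H^1=0$, so
$C_i$ is regular. Every holomorphic map from $\PP^1$ to $U$ is constant, so
the nearby curves are the spheres $C_i\times\{w\}$, $w\in U$. Thus an open
subset of $\moduli(J,A_i)$ is $C_i\times U$ with its complex orientation, and
on this subset $\ev$ is the inclusion into $M$. The marked sphere $C_i$ is
therefore a transverse point of $\ev^{-1}(p_0)$, with sign $+1$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

What remains is algebra. We work over $\La_\om$ until the last step.

\begin{lemma}\label{l:main}
For every $i$ and every $I=\{i_1<\dots<i_k\}$ we have
\[
x_i*x_i=q_i\qquad\text{and}\qquad x_{i_1}*\dots*x_{i_k}=x_I .
\]
\end{lemma}

\begin{proof}
For $B\neq0$, two applications of \eqref{eq:div} give
$\GW_{B,3}(x_i,x_i,c)=B_i^2\,\GW_{B,1}(c)$. By Proposition~\ref{p:one} this is
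$\int_Mc$ when $B=A_i$ and zero otherwise. Since $x_i\smile x_i=0$, we obtain
$x_i*x_i=q_i$.

For the second formula, define $T_B(a)\in H^*(M)$ by
$\int_MT_B(a)\smile c=\GW_{B,2}(a,c)$. Then \eqref{eq:div} reads
\begin{equation}\label{eq:T}
(x_j*a)_B=B_j\,T_B(a),\qquad B\neq0 .
\end{equation}
We use induction on $k$, the cases $k\le1$ being trivial. Let $k\geq2$, put
$P=x_{i_1}*\dots*x_{i_k}$, and choose distinct $j,l\in I$. By the inductive
hypothesis,
\[
P=x_j*x_{I\setminus\{j\}}=x_l*x_{I\setminus\{l\}} .
\]
The classical term of $P$ is $x_I$. Suppose that $e^B$ occurs in $P$ for some
$B\ne0$. Applying \eqref{eq:T} to both expressions for $P$, we find that
$B_j$, $B_l$ and $T_B(x_{I\setminus\{j\}})$ are all non-zero. By \eqref{eq:T}
again, $e^B$ then occurs in $x_l*x_{I\setminus\{j\}}$. But
\[
x_l*x_{I\setminus\{j\}}=x_l*x_l*x_{I\setminus\{j,l\}}
=q_l\,x_{I\setminus\{j,l\}} .
\]
So $B=A_l$, which contradicts $B_j\ne0$. Hence $P=x_I$.
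\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
By Lemma~\ref{l:main}, the product of two basis elements is
\[
x_I*x_K=\Bigl(\prod_{i\in I\cap K}q_i\Bigr)\,x_{(I\cup K)\setminus(I\cap K)} .
\]
So $QH^*(M;\La)=H^*(M)\otimes\La$ is closed under the quantum product and has
the presentation stated in Corollary~\ref{cor}, with $\deg q_i=2c_1(A_i)=4$.
The manifold $(\PP^1)^n$ satisfies our hypotheses, so it has the same
multiplication table. The $\La$-linear map that matches the two bases
$\{x_I\}$ is the required isomorphism.
\end{proof}

\begin{thebibliography}{McT}

\bibitem[G]{G} E. Gonzalez, Quantum cohomology and $S^1$-actions with isolated
fixed points, {\it Trans. Amer. Math. Soc.} {\bf 358} (2006), 2927--2948;
arXiv:math/0310114.

\bibitem[Ha]{Ha} A. Hattori, Symplectic manifolds with semifree Hamiltonian
$S^1$-action, {\it Tokyo J. Math.} {\bf 15} (1992), 281--296.

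\bibitem[Hi]{Hi} A. Hirschi, Properties of Gromov--Witten invariants defined
via global Kuranishi charts, {\it Ann. H. Lebesgue}; arXiv:2312.03625.

\bibitem[Ho]{Ho} D. Holmes, Hamiltonian GKM spaces via Gromov--Witten theory,
arXiv:2611.14020.

\bibitem[HS]{HS} T. Hwang and D. Y. Suh, Symplectic capacities from
Hamiltonian circle actions, arXiv:1305.2989.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, Gromov--Witten classes, quantum
cohomology, and enumerative geometry, {\it Comm. Math. Phys.} {\bf 164}
(1994), 525--562.

\bibitem[McS]{McS} D. McDuff and D. Salamon, {\it $J$-holomorphic Curves and
Symplectic Topology}, 2nd edition, AMS Colloquium Publications {\bf 52} (2012).

\bibitem[McT]{McT} D. McDuff and S. Tolman, Topological properties of
Hamiltonian circle actions, {\it Int. Math. Res. Pap.} (2006), Art. ID 72826;
arXiv:math/0404338.

\bibitem[Mi]{Mi} J. Milnor, {\it Lectures on the $h$-Cobordism Theorem},
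Princeton University Press (1965).

\bibitem[TW]{TW} S. Tolman and J. Weitsman, On semifree symplectic circle
actions with isolated fixed points, {\it Topology} {\bf 39} (2000), 299--309;
arXiv:math/9812015.

\end{thebibliography}

\end{document}
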